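\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainque}{Main question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\slice}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}

\title{Sharp local characterizations for decomposability\\ of multiparameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pointwise finite-dimensional representations of a product of $n$ arbitrary totally ordered sets. We prove that the indecomposable summands of such a representation all change at most $r_i$ times along the $i$-th axis, for each $i$, if and only if the same holds for its restrictions to grids of size at most $r_1\times\dots\times r_n$. Every hereditary class of indecomposables of bounded complexity therefore has a local characterization. For classes of interval modules, we show that boundedness is necessary and that our grid size is optimal. The smallest case extends the rectangle decomposition theorem of Botnan, Lebovici and Oudot to $n$ parameters, and proves their conjecture that no countability hypothesis is needed. For rectangles we also show that test subsets of $\max(4,n+1)$ points suffice, and that smaller ones do not.
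\end{abstract}

\tableofcontents

\section{Introduction}

A pointwise finite-dimensional (pfd) representation of a poset is a direct sum of indecomposables, in an essentially unique way~\cite{BCB}. Over a totally ordered set the summands are interval modules, whose supports form the barcode used in topological data analysis. Over a product $T_1\times\dots\times T_n$ of totally ordered sets, the indecomposables cannot in general be classified. One then fixes a class of well-understood indecomposables and asks how to recognize their direct sums.

The most convenient answers are \emph{local}: they involve only the restrictions of the representation to small subsets. The first example was the class of blocks, which governs level-set persistence~\cite{CO,BCB,LLO}. Botnan, Lebovici and Oudot~\cite{BLO} treated the larger class of rectangles for $n=2$. Under a countability hypothesis on the axes, they showed that a pfd representation is a sum of rectangle modules as soon as its restrictions to squares are. They conjectured that the hypothesis is superfluous. They also asked whether there are local characterizations for intervals other than rectangles, for more than two parameters, and for indecomposables of pointwise dimension greater than one.

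We prove the conjecture and answer the three questions affirmatively with a single theorem. The relevant measure of complexity of an indecomposable is its number of \emph{breaks} along each axis, that is, the number of times its slices change. A rectangle has two breaks along each axis, one where it begins and one where it ends, and an L-shaped region of the plane has three. Theorem~\ref{thm:main} says that a hereditary class with at most $r_i$ breaks along the $i$-th axis is characterized on grids of size $r_1\times\dots\times r_n$. Nothing is assumed about the totally ordered sets or the field, and the indecomposables may have any finite dimensions.

For interval modules this describes exactly what can be tested on grids. When $n\ge2$ and the axes are infinite, a hereditary class of intervals is characterized on grids of a given size if and only if that size is at least its number of breaks along every axis (Corollary~\ref{cor:exact}).

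\section{Main question and results}

\subsection{Preliminaries}

\subsubsection{Persistence modules and decomposability}

Fix a field $\kk$. A \emph{module} over a poset $P$ is a functor $M$ from $P$ to $\kk$-vector spaces. We write $M_x$ for its spaces and $\rho_x^y\colon M_x\to M_y$ for its internal morphisms. It is \emph{pfd} if all the $M_x$ are finite-dimensional. \emph{Summand} always means direct summand. The following is the only nonelementary result used in our proofs.

\begin{thm}[\cite{BCB}, with~\cite{Az} for uniqueness]\label{thm:KS}
A pfd module over any poset is a direct sum of indecomposable modules whose endomorphism rings are local. Its decomposition into indecomposables is unique up to isomorphism and reordering.
\end{thm}

In particular, an indecomposable pfd module has a local endomorphism ring, and an indecomposable summand of a pfd module $\bigoplus_\alpha M^\alpha$ is isomorphic to a summand of some $M^\alpha$.

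For a convex subset $S\subseteq P$, the module $\kk_S$ equals $\kk$ on $S$ and $0$ elsewhere, with identity maps inside $S$. An \emph{interval} is a nonempty convex subset any two points of which are joined, within the subset, by a zigzag of comparabilities. The \emph{interval modules} $\kk_S$, for $S$ an interval, are indecomposable. For a general convex $S$, the module $\kk_S$ is the sum of the interval modules of the connected components of $S$.

\subsubsection{Product posets}

Throughout, $T=T_1\times\dots\times T_n$ is a product of nonempty totally ordered sets, with the product order. A \emph{rectangle} of $T$ is a product of intervals of the $T_i$. A module is \emph{rectangle-decomposable} (resp.\ \emph{interval-decomposable}) if it is isomorphic to a direct sum of modules $\kk_S$ with $S$ a rectangle (resp.\ an interval).

A \emph{grid} is a product $G=G_1\times\dots\times G_n$ of nonempty finite totally ordered sets. Its \emph{size} is the vector $(|G_1|,\dots,|G_n|)$, and vectors are compared coordinatewise. It is a \emph{subgrid} of $T$ if each $G_i$ is a subset of $T_i$. A \emph{cube} is a subgrid of size $(2,\dots,2)$. A \emph{square} is a subgrid with two factors of size $2$ and all others of size $1$. A \emph{star} with center $x$ is a set $\{x,y^1,\dots,y^n\}\subseteq T$ in which $y^i$ differs from $x$ exactly in the $i$-th coordinate.

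\subsubsection{Shapes, inflations, breaks}

\begin{defi}
Let $L$ be a module over a grid $G$, let $R=\prod R_i$ be a rectangle of $T$, and let $\pi\colon R\to G$ be a product of order-preserving surjections $\pi_i\colon R_i\to G_i$. The module over $T$ that equals $L\circ\pi$ on $R$ and $0$ elsewhere, or any module isomorphic to it, is an \emph{inflation} of $L$.
\end{defi}

\begin{defi}
A \emph{shape} is an indecomposable pfd module over a grid. Given a nonempty class $\PP$ of shapes, a pfd module is \emph{$\PP$-decomposable} if it is a direct sum of inflations of members of $\PP$. The class $\PP$ is \emph{hereditary} if all restrictions of its members to subgrids are $\PP$-decomposable.
\end{defi}

Let $N$ be a module over $T$ and fix a direction $i$. For $t\in T_i$, the \emph{slice} $N\slice{t}$ is the module over $\prod_{j\ne i}T_j$ obtained by setting the $i$-th coordinate equal to $t$. Let $\overline{T}_i$ be $T_i$ with two new elements $\pm\infty$, and put $N\slice{\pm\infty}=0$. For $u\le v$ in $\overline{T}_i$ we have a morphism $N\slice{u}\to N\slice{v}$.

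\begin{defi}
A \emph{witness of length $q$} in direction $i$ is a sequence
\[
u_1<v_1\le u_2<v_2\le\dots\le u_q<v_q\quad\text{in }\overline{T}_i
\]
such that none of the morphisms $N\slice{u_j}\to N\slice{v_j}$ is invertible. The \emph{number of breaks} $b_i(N)$ is the supremum of the lengths of such witnesses. We put $b(N)=(b_1(N),\dots,b_n(N))$. For a class of shapes, $b(\PP)$ is the coordinatewise supremum of $b(L)$ over $L\in\PP$.
\end{defi}

If $T_i$ is finite, then $b_i(N)$ simply counts the noninvertible morphisms between consecutive slices indexed by $\overline{T}_i$. A nonzero module has at least two breaks in each direction.

\begin{ex}\label{ex:classes}
The following classes are hereditary; for the last two, this follows from Lemma~\ref{lem:breaks}.
\begin{enumerate}[label=(\alph*)]
\item The single shape $\kk$ over the one-point grid. Its inflations are the rectangle modules, and $b(\PP)=(2,\dots,2)$.
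\item For $n=2$, the previous shape together with the two three-point interval modules over $\{0,1\}^2$. The inflations are the rectangles and the L-shaped intervals, and $b(\PP)=(3,3)$.
\item All interval modules $L$ over grids with $b(L)\le r$, for a fixed $r\ge(2,\dots,2)$.
\item All shapes $L$ with $b(L)\le r$. For $n\geq2$ and $r$ large, these have unbounded dimension~\cite{BE}.
\end{enumerate}
\end{ex}

\subsection{Local characterization}

Let $\PP$ be hereditary. A module $M$ over $T$ \emph{passes the $\PP$-test} on a finite subset $Q\subseteq T$ if $M|_Q$ is isomorphic to the restriction of some $\PP$-decomposable module over $T$. For intervals, this is the local condition of~\cite{BLO}. When $Q$ is a subgrid, it just says that $M|_Q$ is $\PP$-decomposable (Lemma~\ref{lem:inflation}). A collection of finite subsets \emph{characterizes} $\PP$ if every pfd module over $T$ that passes the test on all of them is $\PP$-decomposable.

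\begin{mainque}
Which hereditary classes are characterized by test subsets of bounded size, and how small can these subsets be?
\end{mainque}

\subsection{State of the art}

\subsubsection{Positive results}

For rectangles, the strongest result we know of is the following. The finite case was obtained first, in~\cite{BLOfin}.

\begin{thm}[\cite{BLO}]\label{thm:BLO}
Let $n=2$, and assume that each interval of $T_1$ and of $T_2$ has a countable coinitial subset. Then a pfd module over $T$ whose restrictions to squares are rectangle-decomposable is itself rectangle-decomposable.
\end{thm}

The removal of the countability hypothesis is stated as a conjecture in~\cite{BLO}. (The introduction of~\cite{LLO} quotes the theorem without the hypothesis, but the papers cited there do not remove it.)

Blocks are special rectangles; we recall them in Section~\ref{sec:applications}. They are characterized on squares for $T=\mathbb{R}^2$~\cite{CO} and for any product of two totally ordered sets~\cite{BCB}. Lerch~\cite{Le} treated three parameters, and Lebovici, Lerch and Oudot~\cite{LLO} showed that cubes characterize blocks for every $n$. Hem~\cite{Hem} gave another approach to blocks through functor calculus. In a different direction, Asashiba and Liu~\cite{AL} give formulas for the multiplicity of a prescribed interval summand over a finite poset.

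\subsubsection{Negative results}

Two obstructions are known for $n=2$~\cite{BLOfin,BLO}. First, subgrids of size at most $(m,m)$ do not characterize interval-decomposability when $2\le m<\min(|T_1|,|T_2|)$. Second, if $T$ properly contains a square, then squares do not characterize any family of intervals whose traces on each square include all its rectangles and some further subset.

\subsection{Our results}

Our main result holds for every $n$ and for arbitrary totally ordered sets $T_i$.

\begin{thm}\label{thm:main}
Let $\PP$ be a hereditary class of shapes with $b(\PP)$ finite. A pfd module $M$ over $T$ is $\PP$-decomposable if and only if $M|_Q$ is $\PP$-decomposable for every subgrid $Q$ of size at most $b(\PP)$.
\end{thm}

We deduce it from the case of Example~\ref{ex:classes}(d), which can be stated without shapes. Call a pfd module \emph{$r$-bounded} if each of its indecomposable summands $N$ satisfies $b(N)\le r$.

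\begin{thm}\label{thm:bounded}
Let $r=(r_1,\dots,r_n)$ with integers $r_i\ge2$. A pfd module over $T$ is $r$-bounded if and only if its restrictions to all subgrids of size at most $r$ are $r$-bounded.
\end{thm}

For rectangles, Theorem~\ref{thm:main} prescribes test subsets of $2^n$ points. We reduce this number by means of an algebraic criterion. If $x,y\in T$ differ in exactly one coordinate, define a subspace of $M_x$ by
\[
D(x,y)=\Ker\rho_x^y\ \text{ if }x<y,\qquad D(x,y)=\Ima\rho_y^x\ \text{ if }y<x.
\]

\begin{defi}
As in~\cite{BLOfin,BLO}, a module $M$ is \emph{weakly exact} if, for every square $\{s,u,v,t\}$ with minimum $s$ and maximum $t$,
\[
\Ima\rho_s^t=\Ima\rho_u^t\cap\Ima\rho_v^t
\qquad\text{and}\qquad
\Ker\rho_s^t=\Ker\rho_s^u+\Ker\rho_s^v.
\]
We call $M$ \emph{distributive} if, for every star $\{x,y^1,\dots,y^n\}$ with center $x$, the subspaces $D(x,y^i)$ generate a distributive lattice under sum and intersection.
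\end{defi}

\begin{thm}[extends Theorem~\ref{thm:BLO}]\label{thm:rect}
Let $n\ge2$ and $|T_i|\ge2$ for all $i$. For a pfd module $M$ over $T$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is rectangle-decomposable;
\item the restriction of $M$ to every cube is rectangle-decomposable;
\item $M$ passes the rectangle test on every square and on every star;
\item $M$ is weakly exact and distributive.
\end{enumerate}
\end{thm}

Two subspaces always generate a distributive lattice. The case $n=2$ is therefore the conjecture of~\cite{BLO}.

We turn to lower bounds.

\begin{thm}\label{thm:neg}
Let $n\ge2$, and let $\PP$ be a hereditary class containing an interval module with vector of breaks $(b_1,\dots,b_n)$. Assume that $|T_i|\ge2b_i-1$ for all $i$. Then there is a pfd module over $T$ that is not interval-decomposable, but passes the $\PP$-test on every finite subset whose projection to some $T_i$ has fewer than $b_i$ elements.
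\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:neg} together give the following.

\begin{cor}\label{cor:exact}
Let $n\ge2$, let all the $T_i$ be infinite, and let $\PP$ be a hereditary class of interval modules. For $g\in\mathbb{N}^n$, the subgrids of size at most $g$ characterize $\PP$ if and only if $g\ge b(\PP)$. Some collection of subsets of bounded cardinality characterizes $\PP$ if and only if $b(\PP)$ is finite.
\end{cor}

The number of points in Theorem~\ref{thm:rect}(iii) is optimal as well.

\begin{prop}\label{prop:points}
Let $n\ge2$ and $|T_i|\ge2$ for all $i$. The subsets of $T$ with at most $p$ points characterize rectangles if and only if $p\ge\max(4,n+1)$.
\end{prop}

\subsection{Paper outline}

Section~\ref{sec:breaks} collects elementary facts on inflations and breaks. Section~\ref{sec:split} contains the central argument and proves Theorem~\ref{thm:bounded} over grids. Section~\ref{sec:compact} passes to arbitrary $T$ and derives Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:rect} in Section~\ref{sec:rect} and the lower bounds in Section~\ref{sec:neg}. Section~\ref{sec:applications} applies the main theorem to blocks and hooks.

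\subsection{Comparison to the work on rectangle- and block-decomposable modules}

The proofs in~\cite{CO,BLO} build all the summands at once from functorial filtrations, following~\cite{CB}. Countability enters~\cite{BLO} through the exactness of inverse limits over rectangles. Like~\cite{BCB,LLO}, we start instead from Theorem~\ref{thm:KS}, so that it is enough to split off one summand. The new ingredient is Proposition~\ref{prop:split}, which does so along a single axis while treating the slices as abstract objects. It needs no description of the summand, and this is why it applies to arbitrary shapes. Its combinatorics of increasing tuples resembles that of higher Auslander algebras of type~A~\cite{OT}, although we use no result from that theory.

Several other ingredients are adapted from earlier work. Inflations are a variant of finite encodings~\cite{Mi} and of the extensions from grids used in~\cite{BS,BDHS}. Lemma~\ref{lem:compact} rests on the classical Mittag-Leffler property of inverse systems of finite-dimensional spaces. The subspaces used in Section~\ref{sec:rect} are a finite version of functorial filtrations. Finally, Theorem~\ref{thm:neg} uses the same configuration of lines as the first obstruction of~\cite{BLOfin,BLO}; what we add is a way to attach it to the boundary of an arbitrary interval.

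\section{Inflations and breaks}\label{sec:breaks}

\begin{lem}\label{lem:inflation}
\begin{enumerate}[label=(\roman*)]
\item Inflation along a fixed $\pi\colon R\to G$ preserves direct sums and endomorphism rings. In particular, an inflation of $L$ is indecomposable if and only if $L$ is, and inflations of interval modules are interval modules.
\item An inflation of an inflation of $L$ is an inflation of $L$.
\item Let $\PP$ be hereditary. A module over a subgrid $Q\subseteq T$ is $\PP$-decomposable if and only if it is isomorphic to the restriction of a $\PP$-decomposable module over $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Direct sums are clearly preserved. The fibers of $\pi$ are rectangles on which all internal morphisms of $L\circ\pi$ are identities, so an endomorphism of $L\circ\pi$ is constant on each fiber. Since $\pi$ has an order-preserving section, the values on the fibers form an endomorphism of $L$. Conversely, every endomorphism of $L$ pulls back.

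(ii) The preimage under $\pi$ of a rectangle of $G$ is a rectangle of $T$ that maps onto it.

(iii) The restriction to $Q$ of an inflation of $L$ is zero or an inflation of $L|_{\pi(Q\cap R)}$. For $L\in\PP$ it is thus $\PP$-decomposable, by heredity, (i) and (ii). Conversely, a module over $Q$ is the restriction of its inflation along the \emph{floor map}, which sends $x\ge\min Q$ to the largest point of $Q$ below $x$. This inflation preserves $\PP$-decomposability by (i) and (ii).
\end{proof}

\begin{lem}\label{lem:breaks}
If $N'$ is a summand of $N$, or of its restriction to a subgrid, then $b(N')\le b(N)$. If $N$ is an inflation of $L$, then $b(N)=b(L)$.
\end{lem}

\begin{proof}
A witness for $N'$ is a witness for $N$. If $N$ is an inflation of $L$, then $L$ is the restriction of $N$ to a subgrid, given by sections of the $\pi_i$, so $b(L)\le b(N)$. For the reverse inequality, extend $\pi_i$ to $\overline{T}_i\to\overline{G}_i$ by sending the elements below $R_i$ to $-\infty$ and those above $R_i$ to $+\infty$. This map takes witnesses for $N$ to witnesses for $L$ of the same length.
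\end{proof}

\begin{lem}\label{lem:reduce}
If $N\ne0$ and $b(N)$ is finite, then $N$ is an inflation of $N|_G$ for some subgrid $G$ of size $b(N)-(1,\dots,1)$.
\end{lem}

\begin{proof}
Call $s\le t$ in $\overline{T}_i$ \emph{equivalent} if $N\slice{u}\to N\slice{v}$ is invertible whenever $s\le u\le v\le t$. This defines an equivalence relation whose classes are intervals. Any $q+1$ pairwise inequivalent elements yield a witness of length $q$. Conversely, the elements $u_1,v_1,v_2,\dots,v_q$ of a witness are pairwise inequivalent. So there are exactly $b_i(N)+1$ classes.

The slices vanish on the classes of $-\infty$ and $+\infty$, which are distinct because $N\neq0$. Let $R_i$ be the union of the other $b_i(N)-1$ classes, let $G_i$ be a set of representatives for them, and let $\pi_i\colon R_i\to G_i$ send each element to its representative. Then $N$ vanishes outside $R=\prod R_i$. Changing one coordinate at a time shows that the internal morphisms of $N$ within a fiber of $\pi$ are invertible. The coordinatewise maximum $z(x)=x\vee\pi(x)$ lies in the fiber of $x$ and depends monotonically on $x$. Hence the maps $N_x\to N_{z(x)}\leftarrow N_{\pi(x)}$ are isomorphisms, natural in $x\in R$.
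\end{proof}

\section{Splitting off a summand along one axis}\label{sec:split}

In this section $T$ is a grid. Our goal is the following statement.

\begin{prop}\label{prop:split}
Let $N$ be an indecomposable pfd module over $T$. Fix a direction $i$ and an integer $k\ge2$. Suppose that, for every subgrid $Q$ with $|Q_i|\le k$, each indecomposable summand of $N|_Q$ has at most $k$ breaks in direction $i$. Then $b_i(N)\le k$.
\end{prop}

\subsection{Sequences of slices}

Let $P=\prod_{j\ne i}T_j$, and identify $\overline{T}_i$ with $\{0,\dots,m\}$, so that $N\slice{0}=N\slice{m}=0$. A \emph{$q$-sequence} is a diagram $L=(L_0\to\dots\to L_q)$ of pfd modules over $P$. Equivalently, it is a pfd module over $P\times\{0,\dots,q\}$, so Theorem~\ref{thm:KS} applies to it. We call it \emph{strict} if none of its $q$ arrows is invertible. A sequence that has a strict summand is strict.

By a \emph{tuple} we mean a weakly increasing tuple of elements of $\{0,\dots,m\}$. A tuple $t=(t_0,\dots,t_q)$ gives the $q$-sequence
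\[
N[t]=\bigl(N\slice{t_0}\to\dots\to N\slice{t_q}\bigr).
\]
If $t\le t'$ coordinatewise, the internal morphisms of $N$ give a morphism $N[t]\to N[t']$, compatibly with composition.

Let $d_e$ delete the entry of index $e$ from a tuple or a sequence; in a sequence, the two adjacent arrows are composed. For a $(q+1)$-sequence $L$ and $0\le e\le q$, there is a morphism of $q$-sequences
\[
\delta_e\colon d_{e+1}L\longrightarrow d_eL,
\]
equal to the arrow $L_e\to L_{e+1}$ in position $e$ and to the identity elsewhere. It is natural in $L$, and it is invertible when that arrow is.

Say that $q$ is \emph{attained} if there is a tuple $t$ with $t_0=0$ and $t_q=m$ such that $N[t]$ has a strict indecomposable summand. Since $N\ne0$, the integer $2$ is attained. The integer $k+1$ is not. Otherwise the corresponding tuple would be strictly increasing, and the restriction of $N$ to its $k$ interior slices would have an indecomposable summand with $k+1$ breaks. We can therefore fix $q$ such that
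\begin{equation}\label{eq:q}
2\le q\le k,\qquad q\text{ is attained},\qquad q+1\text{ is not attained}.
\end{equation}

Fix a strict indecomposable $q$-sequence $S$ showing that $q$ is attained. Among all tuples $a=(a_0,\dots,a_q)$ such that $S$ is isomorphic to a summand of $N[a]$, choose the \emph{lexicographically smallest}. We do not require $a_q=m$. We have $a_0=0$, because one of the candidates begins with $0$. Moreover $a$ is strictly increasing, because $S$ is strict. Put
\[
c_j=a_{j+1}-1\quad(0\le j<q),\qquad c_q=m.
\]
The intervals $[a_j,c_j]$ then partition $\{0,\dots,m\}$.

\subsection{The summand survives from $a$ to $c$}

\begin{lem}\label{lem:survive}
If $\iota\colon S\to N[a]$ is a split monomorphism, then so is its composite with $N[a]\to N[c]$.
\end{lem}

\begin{proof}
We raise the entries one at a time, starting from the last. For $-1\le j\le q$, put
\[
w^j=(a_0,\dots,a_j,c_{j+1},\dots,c_q),
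\]
so that $a=w^q\le w^{q-1}\le\dots\le w^{-1}=c$. Let $0\le j\le q$, and let $f\colon S\to N[w^j]$ be a split monomorphism. It suffices to show that its composite with $N[w^j]\to N[w^{j-1}]$ is again one.

Consider the tuple
\[
t=(a_0,\dots,a_j,c_j,\dots,c_q),
\]
indexed by $0,\dots,q+1$. It satisfies $t_0=0$, $t_{q+1}=m$, $d_{j+1}t=w^j$ and $d_jt=w^{j-1}$. Write $N[t]=\bigoplus_\alpha L^\alpha$ as a finite sum of indecomposables. The morphism $N[w^j]\to N[w^{j-1}]$ is then the direct sum of the morphisms $\delta_j\colon d_{j+1}L^\alpha\to d_jL^\alpha$.

Let $g$ be a retraction of $f$. In components, $\mathrm{id}_S=\sum_\alpha g^\alpha f^\alpha$. As $\End(S)$ is local, some $g^\alpha f^\alpha$ is invertible. Fix such an $\alpha$ and put $L=L^\alpha$. Then $f^\alpha\colon S\to d_{j+1}L$ is a split monomorphism. By~\eqref{eq:q}, the sequence $L$ is not strict, so some arrow $L_e\to L_{e+1}$ with $0\le e\le q$ is invertible. We determine $e$.
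\begin{itemize}
\item Suppose $e\notin\{j,j+1\}$. Then this arrow is one of the arrows of $d_{j+1}L$. That is impossible, since $d_{j+1}L$ has the strict summand $S$.
\item Suppose $e=j+1$. Then $j<q$ and $\delta_{j+1}\colon d_{j+2}L\to d_{j+1}L$ is invertible, so $S$ is isomorphic to a summand of $N[d_{j+2}t]$. The tuple $d_{j+2}t$ begins with $a_0,\dots,a_j,c_j$, and $c_j<a_{j+1}$. This contradicts the minimality of $a$.
\end{itemize}
Hence $e=j$, and $\delta_j\colon d_{j+1}L\to d_jL$ is invertible. The component $\delta_jf^\alpha$ of the composite $S\to N[w^{j-1}]$ is thus a split monomorphism, and so is the composite itself.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
By Lemma~\ref{lem:survive}, there are morphisms $\iota\colon S\to N[a]$ and $p\colon N[c]\to S$ such that the composite $S\to N[a]\to N[c]\to S$ is the identity. Let $S'$ be the pullback of $S$ along the order-preserving surjection $\{0,\dots,m\}\to\{0,\dots,q\}$ that sends $[a_j,c_j]$ to $j$. For $x\in[a_j,c_j]$, define
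\[
\varphi_x\colon S_j\xrightarrow{\iota_j}N\slice{a_j}\to N\slice{x},
\qquad
\psi_x\colon N\slice{x}\to N\slice{c_j}\xrightarrow{p_j}S_j .
\]
These maps are natural in $x$ because $\iota$ and $p$ are morphisms of sequences, and $\psi_x\varphi_x$ is the identity. So $S'$ is a nonzero summand of $N$, which forces $N\simeq S'$. Exactly $q$ arrows of $S'$ are noninvertible, whence $b_i(N)=q\le k$.
\end{proof}

\subsection{All directions at once}

\begin{prop}\label{prop:finite}
Let $M$ be a pfd module over the grid $T$, and let $r\ge(2,\dots,2)$. If $M|_Q$ is $r$-bounded for every subgrid $Q$ of size at most $r$, then $M$ is $r$-bounded.
\end{prop}

\begin{proof}
We show by induction on $j=0,\dots,n$ that $M|_Q$ is $r$-bounded for every subgrid $Q$ with $|Q_i|\le r_i$ for all $i>j$. The case $j=0$ is the hypothesis, and the case $j=n$ gives the conclusion.

Let $j\geq 1$, let $Q$ be such a subgrid, and let $N$ be an indecomposable summand of $M|_Q$. For every subgrid $Q'\subseteq Q$ with $|Q'_j|\le r_j$, the module $N|_{Q'}$ is a summand of $M|_{Q'}$, hence is $r$-bounded by induction. Proposition~\ref{prop:split} gives $b_j(N)\le r_j$. By Lemma~\ref{lem:reduce}, $N$ is then an inflation of $N|_G$ for a subgrid $G\subseteq Q$ with $|G_j|<r_j$. The module $N|_G$ is $r$-bounded, as just observed, and it is indecomposable by Lemma~\ref{lem:inflation}. Lemma~\ref{lem:breaks} yields $b(N)=b(N|_G)\le r$.
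\end{proof}

\section{From grids to arbitrary products}\label{sec:compact}

Restrictions of an indecomposable module may decompose. The next lemma shows that any given finite part of the module nevertheless lies in a single summand of every large enough finite restriction.

\begin{lem}\label{lem:compact}
Let $N$ be an indecomposable pfd module over a poset $P$, and let $F\subseteq P$ be finite with $N|_F\ne0$. There is a finite set $G_0\supseteq F$ such that, for every finite $G\supseteq G_0$, the module $N|_G$ has an indecomposable summand $N'$ with $N'|_F=N|_F$.
\end{lem}

\begin{proof}
For finite $G\supseteq F$, put $E_G=\End(N|_G)$. These finite-dimensional algebras form an inverse system with limit $\End(N)$. The kernels of the transposed restriction maps $E_F^*\to E_G^*$ increase with $G$. Since $E_F^*$ is finite-dimensional, they all equal one subspace $Z$ once $G$ contains some finite $G_0$. Then $Z$ is also the kernel of $E_F^*\to\varinjlim E_G^*$.

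The dual of $\varinjlim E_G^*$ is $\varprojlim E_G=\End(N)$, and the image of the transpose of a linear map is the annihilator of its kernel. So for $G\supseteq G_0$, the algebras $\End(N)$ and $E_G$ have the same image $Z^\perp$ in $E_F$. This image is a nonzero quotient of the local ring $\End(N)$, so its only idempotents are $0$ and $1$.

Now decompose $N|_G$ into indecomposables. The projections onto the summands restrict on $F$ to idempotents of $Z^\perp$ with sum $1$. One of them is therefore the identity on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Restrictions of an $r$-bounded module to subgrids are $r$-bounded, by Theorem~\ref{thm:KS} and Lemma~\ref{lem:breaks}.

Conversely, suppose that $M$ is $r$-bounded on all subgrids of size at most $r$. By Proposition~\ref{prop:finite}, it is $r$-bounded on all subgrids. Assume that some indecomposable summand $N$ of $M$ has a witness of length $r_i+1$ in direction $i$. Each of the corresponding morphisms of slices fails to be invertible at some point, so there is a subgrid $F$ with $b_i(N|_F)>r_i$. Lemma~\ref{lem:compact} gives a subgrid $G\supseteq F$ and an indecomposable summand $N'$ of $N|_G$ with $N'|_F=N|_F$. Then $b_i(N')>r_i$ by Lemma~\ref{lem:breaks}, although $N'$ is a summand of the $r$-bounded module $M|_G$. This is a contradiction.
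\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:inflation}(iii). For sufficiency, put $r=b(\PP)$. Every $\PP$-decomposable module is $r$-bounded, so $M$ is $r$-bounded by Theorem~\ref{thm:bounded}. Let $N$ be an indecomposable summand of $M$. By Lemma~\ref{lem:reduce}, it is an inflation of $N|_G$ for a subgrid $G$ of size at most $r$. The module $N|_G$ is an indecomposable summand of the $\PP$-decomposable module $M|_G$, hence an inflation of a member of $\PP$. By Lemma~\ref{lem:inflation}(ii), so is $N$. We conclude by Theorem~\ref{thm:KS}.
\end{proof}

Subsets of bounded size cannot detect interval-decomposability, but Lemma~\ref{lem:compact} shows that finite subsets always do.

\begin{cor}
A pfd module over any poset is interval-decomposable if and only if its restrictions to all finite subsets are.
\end{cor}

\begin{proof}
Only sufficiency needs proof. Let $N$ be an indecomposable summand, with support $I$. By Theorem~\ref{thm:KS} and Lemma~\ref{lem:compact}, for every finite $F$ the set $I\cap F$ is convex in $F$ and $N|_F\simeq\kk_{I\cap F}$. Hence $I$ is convex, and on $I$ the spaces are lines and the internal morphisms are invertible. Since $N$ is indecomposable, $I$ is connected. Transport one nonzero vector to all points of $I$ along zigzags in $I$. Any two zigzags lie in a common finite set, so the result does not depend on the zigzag. Thus $N\simeq\kk_I$.
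\end{proof}

\section{Squares and stars characterize rectangles}\label{sec:rect}

In view of Theorem~\ref{thm:main}, what remains of Theorem~\ref{thm:rect} is a statement about a single cube.

\begin{prop}\label{prop:cube}
A weakly exact and distributive pfd module $M$ over $\{0,1\}^n$ is rectangle-decomposable.
\end{prop}

Let $M$ be such a module. Write $D_i(x)=D(x,x')$, where $x'$ is $x$ with its $i$-th coordinate changed. For $A\subseteq\{1,\dots,n\}$, put
\[
U_A(x)=\bigcap_{i\in A}D_i(x),\qquad W_A(x)=\sum_{i\notin A}D_i(x).
\]
An empty intersection is $M_x$ and an empty sum is $0$. Adjoining these two subspaces to the lattice generated by the $D_i(x)$ keeps it distributive.

\begin{lem}\label{lem:transport}
Let $x<y$ differ only in the $j$-th coordinate, let $\rho=\rho_x^y$, and let $j\notin A$. Then
\[
\rho\bigl(U_A(x)\bigr)=U_{A\cup\{j\}}(y)
\qquad\text{and}\qquad
\rho^{-1}\bigl(W_{A\cup\{j\}}(y)\bigr)=W_A(x).
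\]
\end{lem}

\begin{proof}
We have $\Ker\rho=D_j(x)$ and $\Ima\rho=D_j(y)$. For $i\ne j$, the two identities
\begin{equation}\label{eq:edge}
\rho\bigl(D_i(x)\bigr)=D_i(y)\cap D_j(y),
\qquad
\rho^{-1}\bigl(D_i(y)\bigr)=D_i(x)+D_j(x)
\end{equation}
are therefore equivalent. Weak exactness on the square through $x$ in directions $i$ and $j$ gives the first if $x_i=1$, and the second if $x_i=0$. So both hold.

By~\eqref{eq:edge} and distributivity at $x$,
\[
\rho^{-1}\bigl(U_{A\cup\{j\}}(y)\bigr)=\bigcap_{i\in A}\bigl(D_i(x)+D_j(x)\bigr)=U_A(x)+\Ker\rho.
\]
This gives the first claim, since $U_{A\cup\{j\}}(y)\subseteq\Ima\rho$. By distributivity at $y$ and~\eqref{eq:edge},
\[
W_{A\cup\{j\}}(y)\cap\Ima\rho=\sum_{i\notin A\cup\{j\}}\rho\bigl(D_i(x)\bigr)=\rho\bigl(W_A(x)\bigr).
\]
This gives the second claim, since $\Ker\rho\subseteq W_A(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
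Kernels and images of internal morphisms, and their sums and intersections, are computed summand by summand. Both hypotheses thus pass to summands, and it suffices to find one rectangle summand of a nonzero $M$. Choose $z$ with $M_z\ne0$.

We first find $A$ with $U_A(z)\not\subseteq W_A(z)$. Let $U,W,D$ belong to a distributive lattice of subspaces, with $U\not\subseteq W$. Then $U\cap D\not\subseteq W$ or $U\not\subseteq W+D$, for otherwise
\[
U=U\cap(W+D)=(U\cap W)+(U\cap D)\subseteq W.
\]
Starting from $(U,W)=(M_z,0)$ and applying this to $D_1(z),\dots,D_n(z)$ in turn produces $A$.

Let $J=\{j\in A: z_j=1\}\cup\{j\notin A: z_j=0\}$, and consider the rectangle
\[
R=\{x: x_i=z_i\text{ for all }i\notin J\},
\]
with minimum $s$ and maximum $t$. On $R$, the coordinates in $A\setminus J$ equal $0$ and those outside $A\cup J$ equal $1$. One goes from $s$ to $z$ by raising the coordinates in $A\cap J$, and from $z$ to $t$ by raising those in $J\setminus A$. Repeated use of Lemma~\ref{lem:transport} gives
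\[
\rho_s^z\bigl(U_{A\setminus J}(s)\bigr)=U_A(z),
\qquad
(\rho_z^t)^{-1}\bigl(W_{A\cup J}(t)\bigr)=W_A(z).
\]
So there is $v\in U_{A\setminus J}(s)$ with $\rho_s^t(v)\notin W_{A\cup J}(t)$. Choose a linear form $\lambda$ on $M_t$ that vanishes on $W_{A\cup J}(t)$ and sends $\rho_s^t(v)$ to $1$.

If $y\ge s$ and $y\notin R$, then $y_i=1$ for some $i\in A\setminus J$, so $\rho_s^y(v)=0$. The vectors $\rho_s^x(v)$, for $x\in R$, thus define a morphism $\kk_R\to M$. If $y\le t$ and $y\notin R$, then $y_i=0$ for some $i\notin A\cup J$, so $\lambda\rho_y^t=0$. The forms $\lambda\rho_x^t$, for $x\in R$, thus define a morphism $M\to\kk_R$. The composite is the identity of $\kk_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
The implication (i)$\Rightarrow$(iii) is immediate.

Assume (iii). A rectangle that contains the two incomparable points of a square contains the whole square. It follows that rectangle modules and their direct sums are weakly exact, and hence so is $M$. Passing the test on a star with center $x$ gives a basis of $M_x$ such that each $D(x,y^i)$ is spanned by a subset of the basis. Such subspaces generate a distributive lattice, which proves (iv).

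Proposition~\ref{prop:cube} gives (iv)$\Rightarrow$(ii). Finally, every subgrid of size at most $(2,\dots,2)$ lies in a cube, so (ii)$\Rightarrow$(i) is Theorem~\ref{thm:main} for Example~\ref{ex:classes}(a).
\end{proof}

\section{Negative results}\label{sec:neg}

\subsection{Proof of Theorem~\ref{thm:neg}}

By Lemmas~\ref{lem:inflation}--\ref{lem:reduce}, the given member of $\PP$ restricts to an interval module $\kk_I$ over a grid that we identify with $G=\prod_i\{1,\dots,b_i-1\}$, and $b(\kk_I)=(b_1,\dots,b_n)$. By heredity, all inflations of $\kk_I$ are $\PP$-decomposable.

\subsubsection{Building the counterexample}

Consider the two grids
\[
\overline{G}=\prod_i\{0,1,\dots,b_i\},
\qquad
G'=\prod_i\{\tfrac12,1,\tfrac32,\dots,b_i-\tfrac12\},
\]
both of which contain $G$. A \emph{wall} is a subset $h=\{x\in G':x_i=c\}$ with $c\in G'_i\setminus\mathbb{Z}$. There are $b_i$ walls in direction $i$, hence $m=\sum b_i\ge4$ walls in all. For such a wall $h$, let $\kappa_h\colon G'\to\overline{G}$ round every coordinate down, except that the value $c$ of the $i$-th coordinate is rounded up. This is a product of order-preserving maps and is the identity on $G$. So $\kk_{\kappa_h^{-1}(I)}$ is an inflation of $\kk_I$.

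Let $V$ be the vector space with one generator $v_h$ for each wall and the single relation $\sum_hv_h=0$. Any $m-1$ of the $v_h$ form a basis of $V$. An endomorphism of $V$ that preserves every line $\kk v_h$ is scalar, as one sees by applying it to the relation. For an upward closed set $Z\subseteq\overline{G}$ and $x\in G'$, put
\[
V_Z(x)=\operatorname{span}\{v_h:\kappa_h(x)\in Z\}.
\]
This subspace increases with $x$ and with $Z$. Let $Y$ be the upward closure of $I$ in $\overline{G}$. Since $I$ is convex, $Y'=Y\setminus I$ is upward closed too. Define a module over $G'$ by
\[
M_x=V_Y(x)/V_{Y'}(x),
\]
with internal morphisms induced by the inclusions.

\subsubsection{Properties of the counterexample}

\begin{lem}\label{lem:wall}
For each wall $h_0$, the modules $M$ and $\bigoplus_{h\ne h_0}\kk_{\kappa_h^{-1}(I)}$ have isomorphic restrictions to $G'\setminus h_0$.
\end{lem}

\begin{proof}
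If $x\notin h_0$, then $\kappa_{h_0}(x)\le\kappa_h(x)$ for every $h$. So if $v_{h_0}$ is among the generators of $V_Z(x)$, then all the $v_h$ are, and $v_{h_0}$ is redundant. In every case, $V_Z(x)$ has the basis $\{v_h: h\ne h_0,\ \kappa_h(x)\in Z\}$. Taking $Z=Y$ and $Z=Y'$ gives the result.
\end{proof}

\begin{lem}\label{lem:notint}
The module $M$ is not interval-decomposable.
\end{lem}

\begin{proof}
On $I$, the module $M$ is constant with value $V$. As $I$ is connected, an endomorphism of $M$ acts at all points of $I$ by the same map $\varepsilon\in\End(V)$.

Let $h=\{x_i=c\}$ be a wall. The module $\kk_I$ has $b_i$ breaks in direction $i$ and only $b_i$ pairs of consecutive slices, so the morphism between the slices at $c-\frac12$ and $c+\frac12$ is not invertible. Hence there are points $y<z$ of $\overline{G}$, exactly one of which lies in $I$, that agree outside the $i$-th coordinate and have $y_i=c-\frac12$ and $z_i=c+\frac12$. Their midpoint $x\in G'$ satisfies $\kappa_h(x)=z$, and $\kappa_{h'}(x)=y$ for all $h'\ne h$.
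\begin{itemize}
\item If $z\in I$, then $y\notin Y$ by convexity, and $\rho_x^z$ is the inclusion $\kk v_h\to V$.
\item If $y\in I$, then $z\in Y'$, and $\rho_y^x$ is the projection $V\to V/\kk v_h$.
\end{itemize}
In both cases $\varepsilon$ preserves $\kk v_h$. As $h$ was arbitrary, $\varepsilon$ is scalar. If $M$ were interval-decomposable, the projection onto a suitable summand would have rank one at a point of $I$. This is impossible, because $\dim V\ge3$.
\end{proof}

Since $|T_i|\ge2b_i-1$, there is a product of order-preserving surjections $\sigma\colon T\to G'$. The module $M\circ\sigma$ restricts to a copy of $M$ on a subgrid, so it is not interval-decomposable by Lemma~\ref{lem:notint}. If the projection of $Q\subseteq T$ to $T_i$ has fewer than $b_i$ elements, then $\sigma(Q)$ misses some wall in direction $i$. By Lemma~\ref{lem:wall}, $M\circ\sigma$ then agrees on $Q$ with a direct sum of inflations of $\kk_I$. This proves Theorem~\ref{thm:neg}.\qed

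\subsection{Proof of Proposition~\ref{prop:points}}

Sufficiency follows from Theorem~\ref{thm:rect}. For necessity we may assume $T=\{0,1\}^n$, by pulling back along a product of order-preserving surjections as above. Let $e_1,\dots,e_n$ be the unit vectors.

For $n=2$, take the interval module supported on $\{0,e_1,e_2\}$, which is not a rectangle. After removing $e_1+e_2$ it agrees with $\kk_T$. After removing $0$ it agrees with $\kk_{\{e_1\}}\oplus\kk_{\{e_2\}}$. After removing $e_i$ it agrees with $\kk_{\{0,e_{3-i}\}}$. So it passes the test on all subsets of at most three points.

For $n\ge3$, let $M_0=\{v\in\kk^n:\sum v_i=0\}$ and $M_{e_i}=\kk$, with $\rho_0^{e_i}(v)=v_i$, and let all other spaces be zero. The case $n=3$ appears in~\cite{LLO}. The kernels of the maps $\rho_0^{e_i}$ are $n$ distinct hyperplanes in a space of dimension $n-1$. They cannot all be spanned by subsets of one basis, so $M$ is not rectangle-decomposable. A subset $Q$ with at most $n$ points misses $0$ or some $e_l$. In the first case, $M$ agrees on $Q$ with $\bigoplus_i\kk_{\{e_i\}}$. In the second, the coordinates other than $v_l$ identify $M_0$ with $\kk^{n-1}$, and $M$ agrees on $Q$ with $\bigoplus_{i\ne l}\kk_{\{0,e_i\}}$.\qed

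\section{Blocks and hooks}\label{sec:applications}

Some families used in topological data analysis constrain the position of an interval as well as its shape. Theorem~\ref{thm:main} reduces their local characterization to a question about sets.

Fix $r\ge(2,\dots,2)$, and let $\SSS$ be a set of intervals of $T$ with $b(\kk_S)\le r$ for all $S\in\SSS$. Say that an interval $I$ is \emph{locally in $\SSS$} if, for each subgrid $Q$ of size at most $r$, every connected component of $I\cap Q$ is a connected component of $S\cap Q$ for some $S\in\SSS$.

\begin{cor}\label{cor:family}
Suppose that $\SSS$ contains every interval $I$ with $b(\kk_I)\le r$ that is locally in $\SSS$. Then a pfd module $M$ is a direct sum of modules $\kk_S$ with $S\in\SSS$ if and only if, for every subgrid $Q$ of size at most $r$, the module $M|_Q$ is a direct sum of modules $\kk_{S\cap Q}$ with $S\in\SSS$.
\end{cor}

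\begin{proof}
Necessity is clear. Under the local condition, Theorem~\ref{thm:main} for Example~\ref{ex:classes}(c) shows that $M$ is a sum of interval modules $\kk_I$ with $b(\kk_I)\le r$. By the uniqueness of the decomposition of each $M|_Q$, every such $I$ is locally in $\SSS$.
\end{proof}

\begin{ex}[Blocks]
A rectangle $R=\prod R_i$ is a \emph{block} if all the $R_i$ are upward closed, or all are downward closed, or $R_i=T_i$ for all but at most one $i$. Thus $R$ fails to be a block exactly when there are $i\ne j$ with $R_i$ not upward closed and $R_j$ not downward closed. In that case, the trace of $R$ on a suitable square is a rectangle that is not a block. On the other hand, nonempty traces of blocks on subgrids are blocks. Intervals with two breaks in each direction are rectangles by Lemma~\ref{lem:reduce}, so Corollary~\ref{cor:family} applies with $r=(2,\dots,2)$. This recovers the local characterizations of blocks in~\cite{CO,BCB,LLO}.
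\end{ex}

Write $\up s=\{x:x\ge s\}$. A \emph{hook} is an interval of the form $\up s$, or $\up s\setminus\up t$ with $s<t$. Over a grid, hook modules are the indecomposable projectives of the rank-exact structure that underlies signed barcodes~\cite{BOO}. See~\cite{MGFD} for global descriptions of their direct sums in two parameters.

\begin{cor}
A pfd module over a grid $T$, of any dimension, is a direct sum of hook modules if and only if its restrictions to all subgrids of size at most $(3,\dots,3)$ are.
\end{cor}

\begin{proof}
A hook has at most three breaks in each direction, and the nonempty traces of hooks of $T$ on a subgrid are exactly the hooks of that subgrid. We check the hypothesis of Corollary~\ref{cor:family}.

Let $I$ be locally a hook, with $b(\kk_I)\le(3,\dots,3)$. Consider the equivalence classes of $\overline{T}_i$ attached to $\kk_I$ in the proof of Lemma~\ref{lem:reduce}. Let $Q_i$ be the set of those minima of classes that lie in $T_i$. Then $1\le|Q_i|\le3$, and $\kk_I$ is the inflation of $\kk_{I\cap Q}$ along the floor map of $Q=\prod Q_i$. By Lemma~\ref{lem:inflation}(i), $I\cap Q$ is connected, so it is a hook of $Q$. The preimage of a hook under the floor map is a hook, so $I$ is a hook.
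\end{proof}

\section{Conclusion}

The number of breaks of a hereditary class bounds the size of the grids needed to recognize it. For classes of intervals in at least two parameters with infinite axes, it determines that size exactly. We leave three questions open.
\begin{enumerate}
\item For rectangles, cubes can be replaced by subsets of $\max(4,n+1)$ points. What is the least number of points for a general hereditary class with $b(\PP)$ finite?
\item Beyond intervals, finiteness of $b(\PP)$ is not necessary: over a grid $T$, the class of all shapes needs no test at all. Which hereditary classes with unboundedly many breaks are characterized by test subsets whose size is bounded independently of $T$?
\item Can the pfd hypothesis in Theorem~\ref{thm:rect} be weakened to chain conditions on images and kernels, as in the one-parameter setting~\cite{CB}?
\end{enumerate}

\begin{thebibliography}{99}

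\bibitem{AL} H.~Asashiba and E.~Liu. Interval multiplicities of persistence modules. arXiv:2411.11594.

\bibitem{Az} G.~Azumaya. Corrections and supplementaries to my paper concerning Krull--Remak--Schmidt's theorem. \emph{Nagoya Math. J.} 1 (1950).

\bibitem{BS} U.~Bauer and L.~Scoccola. Multi-parameter persistence modules are generically indecomposable. arXiv:2211.15306.

\bibitem{BDHS} B.~Blanchette, J.~Desrochers, E.~J.~Hanson and L.~Scoccola. Stabilization of the spread-global dimension. arXiv:2506.01828.

\bibitem{BCB} M.~B.~Botnan and W.~Crawley-Boevey. Decomposition of persistence modules. \emph{Proc. Amer. Math. Soc.} 148 (2020). arXiv:1811.08946.

\bibitem{BLOfin} M.~B.~Botnan, V.~Lebovici and S.~Oudot. On rectangle-decomposable 2-parameter persistence modules. \emph{Discrete Comput. Geom.} 68 (2022). arXiv:2002.08894.

\bibitem{BLO} M.~B.~Botnan, V.~Lebovici and S.~Oudot. Local characterizations for decomposability of 2-parameter persistence modules. \emph{Algebr. Represent. Theory} 26 (2023). arXiv:2008.02345.

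\bibitem{BOO} M.~B.~Botnan, S.~Oppermann and S.~Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. \emph{Found. Comput. Math.} 25 (2025).

\bibitem{BE} M.~Buchet and E.~G.~Escolar. Realizations of indecomposable persistence modules of arbitrarily large dimension. arXiv:1803.05722.

\bibitem{CO} J.~Cochoy and S.~Oudot. Decomposition of exact pfd persistence bimodules. \emph{Discrete Comput. Geom.} 63 (2020). arXiv:1605.09726.

\bibitem{CB} W.~Crawley-Boevey. Decomposition of pointwise finite-dimensional persistence modules. \emph{J. Algebra Appl.} 14 (2015). arXiv:1210.0819.

\bibitem{Hem} B.~G.~Hem. Decomposing multipersistence modules using functor calculus. arXiv:2510.06178.

\bibitem{LLO} V.~Lebovici, J.-P.~Lerch and S.~Oudot. Local characterization of block-decomposability for multiparameter persistence modules. arXiv:2402.16624.

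\bibitem{Le} J.-P.~Lerch. \emph{On the representation theory of persistence modules}. PhD thesis, Universit\"at Bielefeld, 2023.

\bibitem{MGFD} I.~Mastroianni, M.~Guerra, U.~Fugacci and E.~De~Negri. Hook-decomposable modules and their resolutions. arXiv:2603.23008.

\bibitem{Mi} E.~Miller. Homological algebra of modules over posets. arXiv:2008.00063.

\bibitem{OT} S.~Oppermann and H.~Thomas. Higher-dimensional cluster combinatorics and representation theory. \emph{J. Eur. Math. Soc.} 14 (2012).

\end{thebibliography}

\end{document}
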